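\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
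\newcommand{\sfr}{\mathfrak{s}}

\title{Effective Bombieri--Lang and the Mumford--Tate conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\abstractname}{Abstract.}

\begin{abstract}
We reduce the Mumford--Tate conjecture for all abelian varieties of given dimension, over all number fields of given degree, to a finite and computable list of cases. The reduction assumes the effective Bombieri--Lang conjecture, a special case of the form of Vojta's conjecture whose proof was announced in December 2026.

It follows that in each dimension and degree only finitely many abelian varieties with geometric endomorphism ring $\Z$ can be counterexamples, and that their heights are effectively bounded.
\end{abstract}

\section{Introduction.}

In \cite{alpoge}, Alp\"oge gives an algorithm listing the abelian varieties of $\GL_2$-type of given dimension, with good reduction outside a given finite set, over a totally real field of odd degree. Its first step is an effective lower bound for their Galois images \cite[Lemma 3.9]{alpoge}, which rests on Dickson's classification in rank two.

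The effective Mordell problem which motivated that work has since been overtaken. Two proofs of effective forms of Vojta's conjecture were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI (see \cite[\S1]{levin}). The question of Galois images remains. In higher rank even their Lie algebras are unknown in general, and the predicted answer is the Mumford--Tate conjecture.

Let $A$ be an abelian variety over a number field $K\subseteq\C$. Write $\MT(A)$ for its Mumford--Tate group, and $G_\ell(A)$ for the identity component of the Zariski closure of its $\ell$-adic Galois image. Deligne \cite{deligne-cycles} proved that $G_\ell(A)\subseteq\MT(A)_{\Q_\ell}$. The conjecture asserts equality for every $\ell$. Equivalently, the Tate classes on the powers of $A$ should be spanned by Hodge classes.

We show that in bounded dimension and degree its failures have only finitely many possible sources. We use the following statement, and nothing else, from the announced results.

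\begin{hyp}[Effective Bombieri--Lang]\label{BL}
There is an algorithm which, given a number field $k$ and a smooth projective geometrically connected $Y/k$ of general type and positive dimension, returns a proper closed subset of $Y$ containing $Y(k)$.
\end{hyp}

This follows from the effective Vojta inequality for rational points and the empty divisor: since $K_Y$ is big, that inequality bounds the height outside a proper closed subset. We have not checked the announced proofs, so we carry the statement as a hypothesis. If one assumes only that $Y(k)$ is not Zariski dense, all our finiteness assertions survive and only their effectivity is lost.

\subsection{Main theorems.}

One counterexample would give many others, for instance by taking products. So we first isolate the part of an abelian variety responsible for a failure.

\begin{defn}
A \emph{factor} of $A$ is a nonabelian simple ideal $\sfr$ of the $\Q$-Lie algebra $\Lie\MT(A)$, with its Hodge structure of weight zero. It is \emph{defective} if the projection $\Lie G_3(A)\to\sfr\otimes\Q_3$ is not surjective.
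\end{defn}

The prime $3$ is chosen only for convenience. By Lemma \ref{criterion}, the Mumford--Tate conjecture holds for $A$ if and only if $A$ has no defective factor.

\begin{thm}\label{main}
Assume Hypothesis \ref{BL}. Given $g,d\geq1$, one can compute finitely many abelian varieties $B_1,\dots,B_t$ over number fields with the following property. If $A$ has dimension $g$ and is defined over a number field of degree at most $d$, then every defective factor of $A$ is isomorphic, as a Hodge structure, to a defective factor of some $B_i$.

In particular, the Mumford--Tate conjecture for $B_1,\dots,B_t$ implies it for all such $A$.
\end{thm}

There is no condition on the reduction, polarizations or endomorphisms of $A$, or on the discriminant of the field. When there is only one factor we obtain finiteness of the abelian varieties themselves. Write $h$ for the stable Faltings height.

\begin{cor}\label{finite}
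Assume Hypothesis \ref{BL}. Consider the $g$-dimensional abelian varieties $A$ over number fields of degree at most $d$ for which $\MT(A)^{\mathrm{ad}}$ is $\Q$-simple. These include all those with $\End(A_{\Qbar})=\Z$.

Up to $\Qbar$-isomorphism, all but finitely many of them satisfy the Mumford--Tate conjecture. Moreover one can compute a number $H(g,d)$ such that the conjecture holds for each of them with $h(A)>H(g,d)$.
\end{cor}

We also show that the cases left over can be checked by machine, provided that they are true.

\begin{thm}\label{verify}
Assume Hypothesis \ref{BL}. There is a Turing machine with the following properties. If it halts on input $(g,d)$, then the Mumford--Tate conjecture holds for all $g$-dimensional abelian varieties over all number fields of degree at most $d$. If the Mumford--Tate conjecture is true, then it halts on every input.
\end{thm}

\subsection{Remarks.}

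We fall short of the conjecture itself, since we do not show that the finite set of exceptions is empty. Isogenies would turn one exception into infinitely many, but over fields of unbounded degree, so there is no contradiction with Corollary \ref{finite}. Our algorithms are not practical.

The classical approach to the conjecture classifies the groups which could occur as $G_\ell(A)$. It succeeds when numerical conditions on the dimension and endomorphisms leave one candidate; see Pink \cite{pink} and Vasiu \cite{vasiu}. Without such conditions, Hilbert irreducibility confines the fibres of a family with unexpectedly small Galois image to a thin set \cite[\S10.6]{serre-mw}, which may be Zariski dense. Over a curve, Cadoret--Tamagawa \cite{ct1,ct2} proved that there are only finitely many such fibres of bounded degree. We know of no published result bounding the number of exceptions in every dimension.

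Our proof stratifies a parameter space of abelian varieties until, at each rational point, Galois fills out the geometric monodromy of the stratum containing that point. A defective factor must then be constant along its stratum, and there are only finitely many strata.

\section{Acknowledgements.}

The use of a tower of covers attached to a non-open subgroup, of the Frattini subgroup, and of the decay of fixed-point proportions comes from Cadoret--Tamagawa \cite{ct1}. Combining Lang's conjecture with noetherian induction on a moduli space of abelian varieties follows Abramovich--V\'arilly-Alvarado \cite{ava}. That paper and Brunebarbe's \cite{brunebarbe} prove that covers of high full level are of general type. Lemma \ref{general type} is the analogue for the non-Galois covers we need. The form of Theorem \ref{verify}, in which a conjecture is used only to guarantee termination, is borrowed from Alp\"oge--Lawrence \cite{al}.

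\section{Preliminaries.}

Nothing in this section uses Hypothesis \ref{BL}. Number fields are subfields of $\Qbar\subseteq\C$. For a $\Q$-vector space $V$ we write $V_3:=V\otimes\Q_3$.

\subsection{Factors.}

\begin{lem}\label{criterion}
The Mumford--Tate conjecture holds for $A$ if and only if $A$ has no defective factor.
\end{lem}

\begin{proof}
One direction is clear. Suppose that no factor is defective. After a finite extension of the base field, each factor is the Betti realization of an abelian motive, and this motive satisfies the Mumford--Tate conjecture at $\ell=3$. Commelin proved that the conjecture for an abelian motive is independent of $\ell$ \cite{commelin-compat}, and that it is inherited by direct sums of abelian motives \cite{commelin}. Hence $G_\ell(A)$ surjects onto $\MT(A)^{\mathrm{ad}}_{\Q_\ell}$ for all $\ell$, and so contains the derived group of $\MT(A)_{\Q_\ell}$. Finally, the two groups have the same connected centre \cite[Theorem 1.3.1]{vasiu}.
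\end{proof}

We record two further facts. First, $\MT(\prod A_i)$ is a subgroup of $\prod\MT(A_i)$ surjecting onto each $\MT(A_i)$, and likewise for $G_3$. So each factor of an $A_i$ is a factor of $\prod A_i$, each factor of the product arises in this way, and defectiveness is preserved.

Second, let $\sigma\in\Gal(\Qbar/\Q)$. Hodge classes on abelian varieties are absolute \cite{deligne-cycles}. Therefore $\MT(\sigma A)$ is an inner form of $\MT(A)$, and the isomorphism of Tate modules given by $\sigma$ identifies the two inclusions $G_3\subseteq\MT_{\Q_3}$. Thus if $A$ has exactly one factor and it is defective, the same is true of $\sigma A$.

\subsection{Variations of Hodge structure.}

By a \emph{variation} we mean a polarized variation of pure $\Z$-Hodge structure on a smooth connected complex quasiprojective variety. We use the following standard results.

\begin{thm}\label{hodge}
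Let $\V$ be a variation on $Z$. Let $\Gamma$ be its monodromy group, $M$ the identity component of the Zariski closure of $\Gamma$, and $P$ its generic Mumford--Tate group.
\begin{enumerate}
\item (Deligne, Andr\'e \cite{andre}, Schmid \cite{schmid}.) The group $M$ is semisimple and normal in $P$. After parallel transport, $P$ contains the Mumford--Tate group of every fibre. The period map is locally constant if and only if $\Gamma$ is finite.
\item (Borel, Griffiths; see \cite[\S4]{schmid}.) Local monodromies along a normal crossings boundary are quasi-unipotent, and $\V$ extends across the components along which they are trivial.
\item (Cattani--Kaplan \cite[Theorem 3.3]{ck}.) If the local monodromies at a boundary point are unipotent, with logarithms $N_i$, then all $\sum c_iN_i$ with $c_i>0$ have the same weight filtration. In particular, if one such sum vanishes then all $N_i$ vanish.
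\item (Zuo; Brunebarbe--Cadorel \cite{bc}.) If the period map is generically immersive and $Z=\overline Z-D$, with $\overline Z$ smooth projective and $D$ a normal crossings divisor, then $K_{\overline Z}+D$ is big.
\item (Bakker--Brunebarbe--Tsimerman \cite[Theorem 1.1]{bbt}.) The period map to an arithmetic quotient of the period domain is a dominant algebraic morphism to a quasiprojective variety, followed by a closed analytic immersion.
\end{enumerate}
\end{thm}

Recall also that a quasi-unipotent integer matrix congruent to $1$ modulo $3$ is unipotent.

\begin{lem}\label{period image}
Suppose that $\Gamma$ is infinite and that no element of $\Gamma-\{1\}$ centralizes $M$. Then, after shrinking $Z$, the variation $\V$ is pulled back along a dominant morphism $Z\to W$ from a variation on $W$ with generically immersive period map and monodromy group $\Gamma$. Moreover $\dim W>0$.
\end{lem}

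\begin{proof}
Let $\Lambda$ be the automorphism group of the polarized lattice, $\Lambda_0$ its principal congruence subgroup of level $3$, and $\mathcal D$ the period domain. Let $Z_0\to Z$ be the Galois cover with group $F:=\Gamma/(\Gamma\cap\Lambda_0)$. By Theorem \ref{hodge}(5), $Z_0$ dominates an algebraic variety $Y\subseteq\Lambda_0\backslash\mathcal D$.

Let $L_0$ be the algebraic closure of $\C(Y)$ in $\C(Z_0)$. It consists of the functions whose differentials generically annihilate the kernel of the differential of the period map, so it is stable under $F$. Choose a smooth model $W_0$ of $L_0$ on which $F$ acts and which maps to $Y$, and shrink $Z$ so that $Z_0\to W_0$ is a morphism. Its general fibre is connected.

Suppose that $f\in F$ acts trivially on $W_0$. For very general $z\in Z_0$, join $z$ to $fz$ inside their common fibre. The Hodge structure is constant along this path. Its image in $Z$ is therefore a loop whose monodromy is an automorphism of the Hodge structure at $z$. This automorphism centralizes $P$, and hence $M$, so it is trivial. Thus $f=1$.

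After shrinking, then, $F$ acts freely on $W_0$. Put $W:=W_0/F$. The polarized lattice with Hodge filtration on $\Lambda_0\backslash\mathcal D$ is $\Lambda/\Lambda_0$-equivariant, so the variation it induces on $W_0$ descends to $W$ and pulls back to $\V$. Its period map is generically immersive because $W_0\to Y$ is generically finite. The field $L_0^F$ is algebraically closed in $\C(Z)$, so $\pi_1(Z)\to\pi_1(W)$ is onto and the monodromy group is $\Gamma$. As $\Gamma$ is infinite, $\dim W>0$.
\end{proof}

\subsection{Covers on which local monodromy has few fixed points.}

\begin{lem}\label{general type}
Let $W$ have dimension $n>0$ and carry a variation with generically immersive period map and monodromy group $\Gamma$. There are a finite set $\Xi\subseteq\Gamma-\{1\}$ and a $\delta>0$ with the following property. If $\Gamma'\subseteq\Gamma$ has finite index $r$, and each element of $\Xi$ fixes at most $\delta r$ points of $\Gamma/\Gamma'$, then the corresponding cover of $W$ is birational to a smooth projective variety of general type.
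\end{lem}

\begin{proof}
Choose a smooth projective compactification $\overline W$ with simple normal crossings boundary $D=\sum D_i$, and an effective very ample divisor $L$ on $\overline W$.

Let $w$ be a divisorial valuation of $\C(W)$, that is, the order along a prime divisor on some smooth projective model. Write $\gamma_w\in\Gamma$ for the monodromy around that divisor, which is defined up to conjugacy, and $e_w\leq\infty$ for its order. For a rational $m$-canonical form $\omega$ put $a_w(\omega):=m+\mathrm{ord}_w\,\omega$. If $w'$ lies over $w$ in a finite extension, with ramification index $e$, then $a_{w'}(\omega)=e\,a_w(\omega)$.

\emph{Step 1.} We construct an $m$ and a nonzero rational $m$-canonical form $\omega$ such that
\begin{equation}\label{form}
a_w(\omega)\geq \frac{m}{e_w}+w(D)+w(L)\qquad\text{for all }w.
\end{equation}
Let $W_0\to W$ be the Galois cover, with group $F$, trivializing the monodromy modulo $3$. Choose a smooth projective compactification $\overline W_0$ with simple normal crossings boundary and a morphism to $\overline W$. Let $D_\infty$ be the union of the boundary components with nontrivial, and hence infinite unipotent, monodromy. By Theorem \ref{hodge}(2),(4), $K_{\overline W_0}+D_\infty$ is big. So for some $m_0$ there is a nonzero section $\omega_0$ of $m_0(K_{\overline W_0}+D_\infty)$ vanishing on the pullback of $D+L$.

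Let $w_0$ be a divisorial valuation of $\C(W_0)$. Logarithmic forms pull back to logarithmic forms, so $a_{w_0}(\omega_0)\geq w_0(D+L)$. If $\gamma_{w_0}=1$, then by Theorem \ref{hodge}(3) the centre of $w_0$ is not contained in $D_\infty$. In that case we have the better bound $a_{w_0}(\omega_0)\geq m_0+w_0(D+L)$.

These bounds also hold for the $F$-translates of $\omega_0$. Their product descends to an $m$-canonical form $\omega$ on $W$, with $m=|F|m_0$. If $w_0$ lies over $w$ and $e_w<\infty$, then $\gamma_{w_0}=1$ and the ramification index is $e_w$. Dividing by the ramification index, whether or not $e_w$ is finite, gives \eqref{form}.

\emph{Step 2.} We define $\Xi$. Let $T$ be a connected component of $\bigcap_{i\in I}D_i$, with $I\neq\varnothing$. Loops around the $D_i$ near a general point of $T$ give a homomorphism $\gamma_T\colon\Z^I\to\Gamma$, unique up to conjugacy. Put
$$\mathcal N_T:=\{\nu\in\Z^I: 0\leq\nu_i<m,\ \gamma_T(\nu)\neq1\},\qquad \Xi:=\bigcup_T\gamma_T(\mathcal N_T).$$

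Let $\pi\colon X\to\overline W$ be the normalization of $\overline W$ in the cover attached to $\Gamma'$. Let $p\in X$, and let $J$ index the components of $D$ through $\pi(p)$. Near $p$, the cover is the connected cover of a punctured polydisc given by a finite-index subgroup $\Lambda_p\subseteq\Z^J$. In particular $X$ has quotient singularities, so it is Cohen--Macaulay and $\pi$ is flat. At a nearby point $p'$, with index set $J'\subseteq J$, we have $\Lambda_{p'}=\Lambda_p\cap\Z^{J'}$.

It follows that the condition $\Lambda_p\cap\mathcal N_T\neq\varnothing$ defines an open and closed subscheme $X_T$ of the scheme $\pi^{-1}(T)$. Its degree $r_T$ over $T$ is the number of points of $\Gamma/\Gamma'$ fixed by some element of $\gamma_T(\mathcal N_T)$. Thus $r_T\leq|\Xi|\,\delta r$.

\emph{Step 3.} We produce sections vanishing to high order on every $X_T$. Let $\mathcal J_T$ be the ideal sheaf of $X_T$ and $\mathcal C_T$ the conormal bundle of $T$. By flatness, requiring a section of $\pi^*\mathcal O(NL)$ to lie in $\mathcal J_T^{mN}$ imposes at most
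\begin{equation}\label{conditions}
\sum_{j<mN}h^0\big(T,\ \pi_*\mathcal O_{X_T}\otimes\mathrm{Sym}^j\mathcal C_T\otimes\mathcal O(NL)\big)
\end{equation}
linear conditions. Embed $\mathcal C_T$ in $\mathcal O_T(c_0L)^{|I|}$ and $\pi_*\mathcal O_{X_T}$ in $\mathcal O_T(cL)^{r_T}$, with $c_0,c\geq0$. Only $c$ depends on $\Gamma'$. For $N\geq c$, the sum \eqref{conditions} is at most
$$r_T\,(mN)^{|I|}\,h^0\big(T,\mathcal O((2+c_0m)NL)\big)\leq C\,r_T\,N^n,$$
with $C$ independent of $\Gamma'$, because $|I|+\dim T=n$.

On the other hand $h^0(X,\pi^*\mathcal O(NL))\sim r\,(L^n)N^n/n!$. So we may choose $\delta$, independently of $\Gamma'$, such that the space $E_N$ of sections lying in every $\mathcal J_T^{mN}$ has dimension $\gg N^n$ for large $N$.

\emph{Step 4.} Regard a nonzero element of $E_N$ as a rational function $\varphi$ on $X$. We claim that $\varphi\,\omega^N$ is a regular $mN$-canonical form on a resolution of $X$. This gives plurigenera $\gg N^n$, and so proves the lemma.

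Let $w'$ be a divisorial valuation of $\C(X)$, lying over $w$ with ramification index $e$. We need $a_{w'}(\varphi\omega^N)\geq mN$. By \eqref{form},
$$a_{w'}(\varphi\omega^N)\ \geq\ \big(w'(\varphi)+Nw'(L)\big)+\frac{e}{e_w}\,mN+N\,w'(D),$$
and all three terms are nonnegative. If $\gamma_w^e=1$ then the second term is at least $mN$. If $w'(D)\geq m$ then the third is.

Suppose neither holds. Put $\nu_i:=w'(D_i)<m$ and $I:=\{i:\nu_i>0\}$. This set is nonempty because $\gamma_w\neq1$. Let $T$ be the component of $\bigcap_{i\in I}D_i$ containing the centre of $w$. A small loop around the divisor $w'$ maps to a loop near a general point $p$ of the centre of $w'$ on $X$. Its class in $\Z^I$ is $\nu$, and its monodromy is conjugate to $\gamma_w^e\neq1$. Hence $\nu\in\Lambda_p\cap\mathcal N_T$. So the centre of $w'$ lies in $X_T$, and the first term is at least $mN$.
\end{proof}

\subsection{Fixed points on $3$-adic homogeneous spaces.}

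For a semisimple Lie algebra $\af$ we identify $\Lie\Aut(\af)=\Der(\af)$ with $\af$.

\begin{lem}\label{fixed points}
Let $\af$ be a semisimple Lie algebra over $\Q_3$, and let $\Delta\subseteq\Aut(\af)$ be a compact open subgroup. Let $H_1\supseteq H_2\supseteq\cdots$ be open subgroups of $\Delta$, with intersection $H$. Let $\nf$ be the largest ideal of $\af$ contained in $\Lie H$, and suppose that $\Delta$ preserves $\nf$. If $\gamma\in\Delta$ and $(\gamma-1)\af\not\subseteq\nf$, then the proportion of points of $\Delta/H_j$ fixed by $\gamma$ tends to $0$.
\end{lem}

\begin{proof}
The proportions decrease to the Haar measure of $\{x\in\Delta:x^{-1}\gamma x\in H\}$. The closed subgroup $H$ is an analytic submanifold, so this set is locally cut out by analytic functions. If it has positive measure, it therefore has an interior point. Replacing $\gamma$ by a conjugate, which preserves the hypothesis, we obtain an open subgroup $\Delta_0$ such that
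$$[\gamma,x]:=\gamma^{-1}x^{-1}\gamma x\in H\qquad\text{for all }x\in\Delta_0.$$
Let $C\subseteq H$ be the closed subgroup generated by these commutators. The identity $[\gamma,xy]=[\gamma,y]\,y^{-1}[\gamma,x]y$ shows that $\Delta_0$ normalizes $C$. So $\Lie C$ is an ideal of $\af$, and hence lies in $\nf$. Differentiating $x\mapsto[\gamma,x]$ at $1$ gives $(1-\gamma^{-1})\af\subseteq\nf$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{main section}

Let $Z/\Q$ be a smooth geometrically connected quasiprojective variety, and let $\mathcal A\to Z$ be a polarized abelian scheme. We identify the homology groups and Tate modules of its fibres with those at a base point, using paths in $Z(\C)$. Let $M\subseteq P$ be as in Theorem \ref{hodge} for the variation $H_1$, and let $\mf\subseteq\pf$ be their Lie algebras. Write $\pf=\mf\oplus\cf$ as a sum of ideals. Every ideal of $\pf$ is a Hodge substructure of $\End(H_1)$ at every point.

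For every $y\in Z(\C)$ we have
\begin{equation}\label{fixed part}
M\cdot\MT(\mathcal A_y)=P.
\end{equation}
Indeed, on a finite cover of $Z$, a faithful representation of $P/M$ defines a direct sum of variations with trivial monodromy. It is constant, so its Mumford--Tate group at $y$ equals the generic one, which is $P/M$.

Let $\mf_\Z$ be the lattice of elements of $\mf$ preserving integral homology. Put $\Gc:=\Aut(\mf_\Z\otimes\Z_3)$, the group of Lie ring automorphisms. The arithmetic fundamental group of $Z$ normalizes the geometric one, so it acts on $\mf_\Z\otimes\Z_3$ by conjugation. Write
$$\Gamma\subseteq\Delta\subseteq\Pi\subseteq\Gc$$
for the images of the topological, geometric \'etale and arithmetic fundamental groups. Then $\Delta$ is the closure of $\Gamma$, and it is open in $\Gc$. To see the latter, note that $\Lie\Delta$ is an ideal of $\mf_3$ by Zariski density. If it missed a simple ideal, a finite-index subgroup of $\Gamma$ would act trivially on that ideal, again contradicting Zariski density.

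For $z\in Z(\Q)$, let $\Pi_z\subseteq\Pi$ be the image of $\Gal(\Qbar/\Q)$. Thus $\Pi_z\Delta=\Pi$. We call $z$ \emph{full} if $\Pi_z$ is open in $\Gc$.

\begin{lem}\label{full}
Let $z\in Z(\Q)$ be full and let $b\in Z(\Qbar)$ be arbitrary. Every defective factor of $\mathcal A_z$ is isomorphic to a defective factor of $\mathcal A_b$. If $\mf\neq0$, then $\mathcal A_z$ has a factor which is not defective.
\end{lem}

\begin{proof}
For $y\in Z(\Qbar)$ put $\pf_y:=\Lie\MT(\mathcal A_y)\subseteq\mf\oplus\cf$ and $\gf_y:=\Lie G_3(\mathcal A_y)$. By \eqref{fixed part}, $\pf_y$ projects onto $\cf$. Since $z$ is full, $\gf_z$ projects onto $\mf_3$, and so $\pf_z$ projects onto $\mf$.

Let $\sfr$ be a factor of $\mathcal A_z$. One of the two projections is nonzero on $\sfr$, and so maps it isomorphically onto a simple ideal $\sfr'$ of $\mf$ or of $\cf$. This is an isomorphism of Hodge structures, and it identifies the projections from $\pf_z$ to $\sfr$ and to $\sfr'$. If $\sfr'\subseteq\mf$, then $\sfr$ is not defective. This case occurs for some $\sfr$ whenever $\mf\neq0$.

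Suppose instead that $\sfr'\subseteq\cf$. Then $M$ acts trivially on $\sfr'$, so the Hodge structure on $\sfr'$ is the same at $z$ and at $b$. Since $\pf_b$ projects onto $\sfr'$, the latter is isomorphic to a factor of $\mathcal A_b$.

Now consider the actions on the Tate module. For any $y\in Z(\Qbar)$, the Galois image at $y$ and the geometric monodromy group generate an open subgroup of the arithmetic monodromy group. So $\gf_y+\mf_3$ is independent of $y$, and hence so is the projection of $\gf_y$ to $\cf_3$. Thus the factor of $\mathcal A_b$ is defective if and only if $\sfr$ is.
\end{proof}

It remains to locate the points which are not full. For $n\geq1$ let $\Gc(n)\subseteq\Gc$ be the kernel of reduction modulo $3^n$, and put $\Pi(n):=\Pi\cap\Gc(n)$. We have $\Gc(n)=\exp\big(3^n\Der(\mf_\Z\otimes\Z_3)\big)$. So $\Gc(n+1)$ consists of cubes in the pro-$3$ group $\Gc(n)$, and lies in its Frattini subgroup. Therefore, for closed subgroups $H\subseteq\Gc$,
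\begin{equation}\label{frattini}
H\,\Gc(n+1)\supseteq\Gc(n)\quad\Longrightarrow\quad H\supseteq\Gc(n).
\end{equation}

An open subgroup $U\subseteq\Pi$ with $U\Delta=\Pi$ defines a geometrically connected finite \'etale cover $Z_U\to Z$ over $\Q$. Every $z\in Z(\Q)$ with $\Pi_z\subseteq U$ lifts to $Z_U(\Q)$. Call such a $U$ \emph{deep} if $(Z_U)_\C$ has a dominant rational map to a positive-dimensional smooth projective variety of general type. By spreading out and specializing, there is then such a map over a number field.

\begin{lem}\label{tower}
Let $H\subseteq\Pi$ be a closed subgroup which is not open and which satisfies $H\Delta=\Pi$. Then $V_j:=H\,\Pi(j)$ is deep for all large $j$.
\end{lem}

\begin{proof}
Put $\hf:=\Lie H\subsetneq\mf_3$, and let $\nf$ be the largest ideal of $\mf_3$ contained in $\hf$. It is preserved by $H$. It is also preserved by $\Gc(1)$, whose elements are exponentials of inner derivations. So it is preserved by $V_1$.

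Let $\mf'\neq0$ be the sum of the $\Q$-simple ideals of $\mf$ which are not contained in $\nf$. The group $\Gamma\cap V_1$ preserves both $\nf$ and the $\Q$-structure, so it preserves $\mf'$. Thus $\mf'\cap\mf_\Z$ is a variation on $Z_{V_1}(\C)$. Let $\Gamma'\subseteq\Aut(\mf')$ be its monodromy group. The identity component of the Zariski closure of $\Gamma'$ is the group of inner automorphisms, whose centralizer in $\Aut(\mf')$ is trivial. Lemma \ref{period image} therefore gives a dominant rational map $(Z_{V_1})_\C\dashrightarrow W$, where $W$ carries a variation with generically immersive period map and monodromy group $\Gamma'$.

The closure $\Delta\cap V_1$ of $\Gamma\cap V_1$ also preserves $\mf'_3$. Let $H_j$ be the image of $\Delta\cap V_j$ in $\Aut(\mf'_3)$. These are compact open subgroups, and $\Gamma'$ is dense in $H_1$. By compactness, their intersection is the image of $\Delta\cap H$. The ideal complementary to $\mf'_3$ lies in $\nf\subseteq\hf$, so this intersection has Lie algebra $\hf\cap\mf'_3$. The largest ideal of $\mf'_3$ contained in it is $\nf\cap\mf'_3$, which $H_1$ preserves.

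Suppose that $\gamma\in\Gamma'$ satisfies $(\gamma-1)\mf'\subseteq\nf$. The ideal of $\mf'$ generated by $(\gamma-1)\mf'$ is defined over $\Q$ and contained in $\nf$. It is zero by the definition of $\mf'$, so $\gamma=1$.

Hence Lemma \ref{fixed points} applies to every $\gamma\in\Gamma'-\{1\}$: the proportion of points it fixes in $H_1/H_j=\Gamma'/(\Gamma'\cap H_j)$ tends to $0$. By Lemma \ref{general type}, the cover of $W$ attached to $\Gamma'\cap H_j$ is of general type for large $j$. This cover is dominated by $(Z_{V_j})_\C$.
\end{proof}

We will use the following standard computations. Generators for the topological monodromy of an explicit abelian scheme can be found by triangulation. The Zariski closure of a finitely generated matrix group can be computed \cite{djk}. So $\mf_\Z$ and its derivations can be computed. From the torsion schemes $\mathcal A[3^n]$ one can then compute the images of $\Delta$ and $\Pi$ modulo $3^n$, and the covers $Z_U$ with $U\supseteq\Pi(n)$.

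\begin{lem}\label{closed set}
Assume Hypothesis \ref{BL}. Given $\mathcal A\to Z$, one can compute a proper closed subset of $Z$ containing every rational point which is not full.
\end{lem}

\begin{proof}
Let $\mathcal U_n$ be the finite computable set of subgroups $U$ such that
$$\Pi(n+1)\subseteq U\subseteq\Pi,\qquad U\Delta=\Pi,\qquad U\,\Gc(n+1)\not\supseteq\Gc(n).$$
If $z$ is not full, then $\Pi_z\Pi(n+1)\in\mathcal U_n$ by \eqref{frattini}. So, for every $n$, the point $z$ lifts to $Z_U(\Q)$ for some $U\in\mathcal U_n$.

We claim that for some $n$ every member of $\mathcal U_n$ is deep. If not, choose for each $n$ a $U_n\in\mathcal U_n$ which is not deep. Pass to a subsequence along which, for every $j$, the group $U_n\Pi(j)$ is eventually equal to a fixed $V_j$. Put $H:=\bigcap_jV_j$. Then $V_j=H\,\Pi(j)$ and $H\Delta=\Pi$.

If $H$ contained some $\Gc(j)$, we would have $U_n\,\Gc(j+1)\supseteq\Gc(j)$ for large $n$ in the subsequence. Then \eqref{frattini} would give $U_n\supseteq\Gc(j)\supseteq\Gc(n)$, contrary to $U_n\in\mathcal U_n$. So $H$ is not open, and some $V_j$ is deep by Lemma \ref{tower}. But $U_n\subseteq V_j$ for large $n$ in the subsequence, so these $U_n$ are deep. This proves the claim.

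Now run the following search for all $n$ in parallel. For each $U\in\mathcal U_n$, look for a number field $k$, a smooth projective geometrically connected $Y/k$ of positive dimension, a birational pluricanonical map of $Y$, and a dominant rational map $(Z_U)_k\dashrightarrow Y$. Each candidate can be checked in finite time. By the claim, there is an $n$ for which the search succeeds for all $U\in\mathcal U_n$.

For each such $U$, Hypothesis \ref{BL} gives a proper closed subset of $Y$ containing $Y(k)$. Its preimage, together with the indeterminacy locus, is a proper closed subset of $(Z_U)_k$ containing $Z_U(\Q)$. Return the union of the images of these subsets in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Let $A$ have dimension $g$ over a field $K$ of degree $e\leq d$, and put
$$R(A):=\big(\mathrm{Res}_{K/\Q}A\times(\mathrm{Res}_{K/\Q}A)^\vee\big)^4.$$
This is an abelian variety of dimension $8ge$ over $\Q$. It has a principal polarization over $\Q$ by Zarhin's trick \cite{zarhin}. Every defective factor of $A$ is a defective factor of $R(A)$.

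Principally polarized abelian varieties of a given dimension, equipped with a linear rigidification, are represented by an explicit locally closed subscheme of a Hilbert scheme \cite[Proposition 7.3]{git}. Over a field a rigidification always exists, since it is given by a basis of a space of sections. Taking the disjoint union over $e\leq d$, we obtain a quasiprojective $\Q$-scheme $S$ with a polarized abelian scheme $\mathcal A\to S$, such that every $R(A)$ is the fibre at a point of $S(\Q)$.

Partition $S$ into finitely many smooth irreducible locally closed subvarieties. Discard those which are not geometrically connected, since they have no rational points. Record each remaining piece $Z$, and apply the same procedure to the proper closed subset of $Z$ given by Lemma \ref{closed set}. The dimension drops each time, so the procedure terminates. It records subvarieties $Z_1,\dots,Z_t$ such that every point of $S(\Q)$ is a full point of some $Z_i$.

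Choose $b_i\in Z_i(\Qbar)$ and put $B_i:=\mathcal A_{b_i}$. The first assertion of the theorem follows from Lemma \ref{full}, and the second from Lemma \ref{criterion}.
\end{proof}

\section{Proof of Corollary \ref{finite}.}

\begin{proof}[Proof of Corollary \ref{finite}.]
We first recall why $\End(A_{\Qbar})=\Z$ forces $\MT(A)^{\mathrm{ad}}$ to be $\Q$-simple. In that case $H_1(A,\C)$ is a faithful irreducible representation of $\MT(A)_\C$ of dimension greater than one. So it is a tensor product of nontrivial representations of the simple factors of the complex Lie algebra. The Hodge cocharacter has only two weights, so it is nontrivial on exactly one of these factors. By the minimality of $\MT(A)$, it is nontrivial on every $\Q$-simple factor. Hence there is exactly one $\Q$-simple factor.

Now let $A/K$ be as in the statement, and suppose that the conjecture fails for $A$. Its unique factor is defective by Lemma \ref{criterion}. The same holds for all its Galois conjugates and their duals. Over $\Qbar$, the variety $R(A)$ is a product of these, so every factor of $R(A)$ is defective.

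But $R(A)$ is the fibre at a full point of some $Z_i$. By Lemma \ref{full}, $\mf=0$ on $Z_i$. The monodromy on $Z_i$ is thus finite and the period map is constant, so $R(A)\cong B_i$ over $\Qbar$.

Therefore $A_{\Qbar}$ is isomorphic to an abelian subvariety of one of the $(B_i)_{\Qbar}$. There are only finitely many of these up to isomorphism \cite{loz}. Finally, $h$ is additive in products and invariant under Galois conjugation and duality, so
$$h(B_i)=h(R(A))=8\,[K:\Q]\,h(A).$$
We may take $H(g,d)$ to be any nonnegative upper bound for the $h(B_i)$. One can be computed from theta constants \cite{pazuki}.
\end{proof}

\section{Proof of Theorem \ref{verify}.}

\begin{proof}[Proof of Theorem \ref{verify}.]
By Theorem \ref{main}, it suffices to give a procedure which, on input an abelian variety $B$ over a number field, halts if and only if the Mumford--Tate conjecture holds for $B$. The machine then runs it on $B_1,\dots,B_t$.

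Enumerate the following data:
\begin{itemize}
\item a prime $v$ of good reduction for $B$;
\item a polarized abelian scheme over a smooth connected $\Qbar$-variety, having $B_{\Qbar}$ as one fibre and an abelian variety $C$ with given complex multiplication as another.
\end{itemize}
Compute the rank $r_v$ of the multiplicative group generated by the Frobenius eigenvalues at $v$. This is possible because multiplicative relations among algebraic numbers are effectively bounded \cite{masser}. Compute also the rank of the generic Mumford--Tate group $P$ of the family. This is possible because $\pf=\mf+\Lie\MT(C)$ by \eqref{fixed part}, and the torus $\MT(C)$ is given explicitly by the CM type and the action of the CM algebra on homology. Halt if $r_v=\mathrm{rank}\,P$.

For $\ell$ prime to $v$ we have
$$r_v\leq\mathrm{rank}\,G_\ell(B)\leq\mathrm{rank}\,\MT(B)\leq\mathrm{rank}\,P.$$
So if the procedure halts, then $G_\ell(B)$ and $\MT(B)$ have the same rank. Equality of these ranks for one prime implies the Mumford--Tate conjecture for all primes \cite[Theorem 4.3]{lp}.

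Conversely, suppose that the conjecture holds for $B$. By Serre's theorem on Frobenius tori (see \cite[\S3]{pink}), there is a $v$ with $r_v=\mathrm{rank}\,G_\ell(B)=\mathrm{rank}\,\MT(B)$. Take the connected component through $B$ of a Shimura variety of neat level attached to $\MT(B)$. It is defined over $\Qbar$, it contains CM points, and its abelian scheme has generic Mumford--Tate group $\MT(B)$ (see \cite[\S6]{deligne-cycles}). The procedure halts when it reaches this prime and this family.
\end{proof}

\renewcommand{\refname}{References.}
\begin{thebibliography}{99}

\bibitem{ava} D. Abramovich and A. V\'arilly-Alvarado, \emph{Level structures on abelian varieties, Kodaira dimensions, and Lang's conjecture}, Adv. Math. \textbf{329} (2018).

\bibitem{alpoge} L. Alp\"oge, \emph{Modularity and effective Mordell I}, arXiv preprint (2021).

\bibitem{al} L. Alp\"oge and B. Lawrence, \emph{Conditional algorithmic Mordell}, arXiv preprint (2024).

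\bibitem{andre} Y. Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992).

\bibitem{bbt} B. Bakker, Y. Brunebarbe, and J. Tsimerman, \emph{o-minimal GAGA and a conjecture of Griffiths}, Invent. Math. \textbf{232} (2023).

\bibitem{brunebarbe} Y. Brunebarbe, \emph{Increasing hyperbolicity of varieties supporting a variation of Hodge structures with level structures}, arXiv preprint (2020).

\bibitem{bc} Y. Brunebarbe and B. Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, Int. Math. Res. Not. (2020).

\bibitem{ct1} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, I}, Duke Math. J. \textbf{161} (2012).

\bibitem{ct2} A. Cadoret and A. Tamagawa, \emph{A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. \textbf{162} (2013).

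\bibitem{ck} E.Cattani and A. Kaplan, \emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure}, Invent. Math. \textbf{67} (1982).

\bibitem{commelin-compat} J. Commelin, \emph{On compatibility of the $\ell$-adic realisations of an abelian motive}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem{commelin} J. Commelin, \emph{The Mumford--Tate conjecture for products of abelian varieties}, Algebr. Geom. \textbf{6} (2019).

\bibitem{deligne-cycles} P. Deligne, \emph{Hodge cycles on abelian varieties}, in Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982.

\bibitem{djk} H. Derksen, E. Jeandel, and P. Koiran, \emph{Quantum automata and algebraic groups}, J. Symbolic Comput. \textbf{39} (2005).

\bibitem{lp} M. Larsen and R. Pink, \emph{Abelian varieties, $\ell$-adic representations, and $\ell$-independence}, Math. Ann. \textbf{302} (1995).

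\bibitem{loz} H. W. Lenstra, F. Oort, and Yu. G. Zarhin, \emph{Abelian subvarieties}, J. Algebra \textbf{180} (1996).

\bibitem{levin} A. Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem{masser} D. W. Masser, \emph{Linear relations on algebraic groups}, in New Advances in Transcendence Theory, Cambridge Univ. Press, 1988.

\bibitem{git} D. Mumford, J. Fogarty, and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{pazuki} F. Pazuki, \emph{Theta height and Faltings height}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem{pink} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998).

\bibitem{schmid} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

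\bibitem{serre-mw} J.-P. Serre, \emph{Lectures on the Mordell--Weil Theorem}, 3rd ed., Vieweg, 1997.

\bibitem{vasiu} A. Vasiu, \emph{Some cases of the Mumford--Tate conjecture and Shimura varieties}, Indiana Univ. Math. J. \textbf{57} (2008).

\bibitem{zarhin} Yu. G. Zarhin, \emph{A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction}, Invent. Math. \textbf{79} (1985).

\end{thebibliography}

\end{document}
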